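\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zmax}{\zeta_{\max}}
\newcommand{\zmin}{\zeta_{\min}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp global well-posedness for the Zakharov--Kuznetsov equation]{Sharp global well-posedness for the two-dimensional Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Zakharov--Kuznetsov equation on the plane is shown to be globally well-posed for real data in $H^s(\R^2)$, $s\ge-1/4$. This is the whole range in which the flow map can be smooth.
\end{abstract}
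\maketitle

\section{Introduction}
The subject of this note is the two-dimensional Zakharov--Kuznetsov equation
\begin{equation}\label{zk}\tag{ZK}
u_t+\partial_x\Delta u+(u^2)_x=0,
\end{equation}
a non-integrable extension of the Korteweg--de Vries equation, with real data $u_0\in H^s(\R^2)$. After Faminskii \cite{F} solved the problem in $H^1$, local well-posedness was obtained for $s>3/4$ by Linares and Pastor \cite{LP}, for $s>1/2$ by Gr\"unrock and Herr \cite{GH} and by Molinet and Pilod \cite{MP}, and for $s>-1/4$ by Kinoshita \cite{K}. Kinoshita also proved that the flow map is not of class $C^2$ when $s<-1/4$.

Since the mass $\|u(t)\|_{L^2}^2$ is conserved, these solutions are global for $s\ge0$. Below $L^2$, Shan, Wang and Zhang \cite{SWZ} reached $s>-1/13$ by the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1}. We know of no later improvement.

Such a gap between the local and the global theory is typical of non-integrable equations. For KdV, the $I$-method reaches $s>-3/4$ because the multipliers in the derivatives of the modified energies vanish on the resonant set. In his work on the quartic KdV equation, Correia \cite{C} calls this an algebraic ``miracle'' and raises the problem of pushing the method further when it fails. His remedy, like that of \cite{CKSTT2,SWZ}, is to correct the energy only away from resonance. For the quartic equation it gives $s>-1/24$, against a local threshold of $-1/6$.

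We take up this problem for \eqref{zk} and close the gap by different means. The cancellation turns out to be needed only on a thin part of the resonant set, and there it can be \emph{manufactured} by a suitable non-radial choice of the operator $I$.

\begin{thm}\label{thm:main}
For every $s\ge-1/4$, equation \eqref{zk} is globally well-posed for real data in $H^s(\R^2)$. If $-1/4<s<0$, then for all $T>0$
$$
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C\big(s,\|u_0\|_{H^s}\big)\,(1+T)^{\frac{-s}{1+4s}}.
$$
\end{thm}

Here well-posedness means that, for each $T$, there is a unique solution in the Bourgain space $X^{s,b}_{[-T,T]}\subset C([-T,T];H^s)$ defined below, and that it depends smoothly on $u_0$. By \cite{K}, the range of $s$ is optimal for this notion. To our knowledge, the case $s=-1/4$ is new even locally in time.

\section{Description of the method}\label{sec:descript}
Following \cite{GH}, we change variables by $(x,y)\mapsto4^{-1/3}(x+\sqrt3y,x-\sqrt3y)$ and multiply $u$ by a constant. Then \eqref{zk} becomes
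\begin{equation}\label{szk}
u_t+u_{xxx}+u_{yyy}+\partial(u^2)=0,\qquad\partial:=\partial_x+\partial_y.
\end{equation}
For $\zeta=(\xi,\eta)$, put $\omega(\zeta)=\xi^3+\eta^3$ and $\ell(\zeta)=\xi+\eta$, so that $|\omega|\simeq|\ell||\zeta|^2$. We use the norms
$$
\|u\|_{X^{s,b}}=\big\|\jap{\zeta}^s\jap{\tau-\omega(\zeta)}^b\,\mathcal Fu(\tau,\zeta)\big\|_{L^2},
$$
where $\mathcal F$ is the space-time Fourier transform, and their restrictions $X^{s,b}_J$ to time intervals $J$. Throughout,
$$
b=\tfrac12+\tfrac1{400},\qquad b'=-\tfrac12+\tfrac1{200}.
$$

Let $\Gamma=\{(\zeta_1,\zeta_2,\zeta_3):\zeta_1+\zeta_2+\zeta_3=0\}$, with the measure $d\zeta_1d\zeta_2$. We write $\omega_j=\omega(\zeta_j)$, and similarly for other symbols. The largest and smallest of the $|\zeta_j|$ are denoted by $\zmax$ and $\zmin$. Three polynomials on $\Gamma$ govern the problem:
$$
\Phi=\sum_j\omega_j=3(\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3),\qquad S=\sum_j\xi_j\eta_j,\qquad W=\xi_1\eta_2-\xi_2\eta_1.
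$$
The first is the resonance function. The other two measure the transversality of the group velocities. Indeed, expanding both sides shows that
\begin{equation}\label{eq:identities}
\big|\det(\nabla\omega_2-\nabla\omega_3,\nabla\omega_2-\nabla\omega_1)\big|=9|SW|,\qquad
S^2+3W^2=\Big(\sum_j\xi_j^2\Big)\Big(\sum_j\eta_j^2\Big).
\end{equation}
This factorization of the determinant is also the starting point of \cite{K}.

Given a bounded even multiplier $m>0$, set $\widehat{Iu}=m\hat u$ and $E(u)=\|Iu\|_{L^2}^2$. For a real $H^\infty$ solution of \eqref{szk}, differentiation and symmetrization give, with an absolute constant $C$,
\begin{equation}\label{eq:dE}
\frac{d}{dt}E(u)=iC\int_\Gamma M\,\hat u(\zeta_1)\hat u(\zeta_2)\hat u(\zeta_3),\qquad M=g_1+g_2+g_3,\quad g=\ell m^2.
\end{equation}
If $m\simeq\min\{1,(|\zeta|/N)^s\}$ and the increment of $E$ over a unit time is $O(N^{-\beta})$, the usual scaling argument yields global solutions for $s>-\beta/(3+\beta)$. The range in \cite{SWZ} corresponds to $\beta=1/4$. We need $\beta=1$, with no logarithmic loss.

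Correction terms cannot remove the resonant interactions, so we begin by measuring them. The following estimate is frequency-restricted in the sense of \cite{COS,C}.

\begin{lem}[Transversal interactions]\label{lem:LW}
For all $\alpha\in\R$, $K>0$ and $f_1,f_2,f_3\ge0$,
$$
\int_\Gamma|SW|^{1/2}\,\one_{|\Phi-\alpha|<K}\,f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\lesssim K\prod_{j=1}^3\|f_j\|_{L^2}.
$$
\end{lem}

\begin{nb}
This is a nonlinear Loomis--Whitney inequality \cite{BCW,BHT}, and global forms of it are known in much greater generality \cite{KS,D}. We include an elementary proof. It applies to any polynomial $\omega$ on $\R^2$, with the determinant in \eqref{eq:identities} in place of $SW$.
\end{nb}

When all three frequencies have size $N$, we have $|M|\lesssim N$, while $|SW|^{1/2}$ is generically of size $N^2$. Generic resonances therefore already give $\beta=1$, and the loss comes from resonant triples with $SW=0$. If $\Phi=W=0$, then either one frequency vanishes or all three lie on the line $\ell=0$. In both cases $M=0$, whatever $m$ is. What remains is the cone of \emph{degenerate resonances}
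$$
Z=\{\Phi=S=0\}\subset\Gamma.
$$

Requiring $M=0$ on the whole resonant set, which is the classical condition for an additional invariant \cite{ZS}, imposes a three-parameter family of equations on a function of two variables. On $Z$, the family has only two parameters. Moreover, each triple of nonzero frequencies in $Z$ contains exactly one frequency with $\xi\eta<0$, and that frequency determines the other two. We may thus choose $g$ where $\xi\eta\ge0$ and let the equation $M|_Z=0$ \emph{define} it elsewhere.

This leads to the following multiplier. If $\xi\eta<0$, let $(p,q)$ be the unique positive solution of
\begin{equation}\label{eq:pq}
pq=3,\qquad(p^2-1)|\xi|^3=(q^2-1)|\eta|^3,
\end{equation}
and put
$$
h(\zeta)=\begin{cases}|\xi|+|\eta|,&\xi\eta\ge0,\\ p|\xi|+q|\eta|,&\xi\eta<0.\end{cases}
$$
Given $-1/4\le s<0$ and $N\ge1$, let $G$ be the odd function with $G'(r)=\min\{1,(|r|/N)^{2s}\}$. From now on, $I=I_N$ is defined by
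\begin{equation}\label{eq:m}
m^2=\int_{-1/2}^{1/2}G'\Big(\frac h2+r\ell\Big)dr,\qquad\text{so that}\qquad g=G\Big(\frac{h+\ell}2\Big)-G\Big(\frac{h-\ell}2\Big).
\end{equation}

\begin{lem}[The multiplier]\label{lem:pointwise}
The function $m$ is even, equals $1$ for $|\zeta|\le N/3$, and satisfies $m\simeq\min\{1,(|\zeta|/N)^s\}$. On $\Gamma$,
\begin{equation}\label{eq:pointwise}
|M|\lesssim\frac{|SW|^{1/2}}{\zmax}+\frac{|\Phi|}{\zmax^2}.
\end{equation}
The implicit constants do not depend on $N$.
\end{lem}

The same geometry gives the endpoint of the local theory.

\begin{lem}[Endpoint bilinear estimate]\label{lem:bilinear}
We have
$$
\|\partial(uv)\|_{X^{-1/4,b'}}\lesssim\|u\|_{X^{-1/4,b}}\|v\|_{X^{-1/4,b}}.
$$
\end{lem}

The first term in \eqref{eq:pointwise} is controlled by Lemma \ref{lem:LW}. In the second, we bound $|\Phi|$ by the modulations and use the equation once more. This takes the place of the second modified energy of \cite{C}.

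\begin{lem}[Almost conservation]\label{lem:acl}
Let $N\ge6$ and let $\psi$ be a real smooth function supported in $[-1,1]$. If $u$ is a real $H^\infty$ solution of \eqref{szk} on $[-1,1]$ with $A:=\|Iu\|_{X^{0,b}_{[-1,1]}}\le1$, then
$$
\left|\int\psi(t)^6\frac d{dt}E(u(t))\,dt\right|\lesssim_\psi N^{-1}A^3.
$$
\end{lem}

We use a smooth cutoff to avoid a logarithm, which we could not afford at $s=-1/4$. For this reason, the iteration will be carried out on time averages of $E$.

Section \ref{sec:multi} contains the proofs of these four lemmas, and Section \ref{sec:thm} deduces Theorem \ref{thm:main} from them.

\section{Multilinear estimates}\label{sec:multi}

\subsection{Preliminaries and proof of Lemma \ref{lem:pointwise}}
The system \eqref{eq:pq} is equivalent to $q=3/p$ and
$$
\frac{p^2(p^2-1)}{9-p^2}=\frac{|\eta|^3}{|\xi|^3}.
$$
For $p>0$, the left side is positive only on $(1,3)$. It maps $[1,3)$ onto $[0,\infty)$ with positive derivative and equals $1$ at $p=\sqrt3$. Hence $(p,q)$ is well defined. For $|\eta|\le|\xi|$ it is a smooth function of $|\eta/\xi|\in[0,1]$, with value $(1,3)$ at $0$, and
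\begin{equation}\label{eq:prange}
1\le p\le\sqrt3\le q\le3,\qquad p-1\simeq|\eta/\xi|^3.
\end{equation}
Exchanging $\xi$ and $\eta$ exchanges $p$ and $q$. It follows that $h$ is even, symmetric in $\xi$ and $\eta$, homogeneous of degree one and Lipschitz, and that
\begin{equation}\label{eq:h}
|\ell|\le|\xi|+|\eta|\le h\le3(|\xi|+|\eta|).
\end{equation}

By the \emph{symmetries} of $\Gamma$ we mean the permutations of the indices, the simultaneous change of sign of all frequencies, and the simultaneous exchange of all $\xi_j$ with $\eta_j$. They preserve $|\Phi|$, $S$, $|W|$ and $|M|$.

When one frequency is fixed, $\Phi$, $S$ and $W$ are polynomials of degree at most two in either of the other frequencies. For fixed $\zeta_1$, the gradients in $\zeta_3$ are
$$
\nabla\Phi=3\big(\xi_1(\xi_2-\xi_3),\eta_1(\eta_2-\eta_3)\big),\quad\nabla S=(\eta_3-\eta_2,\xi_3-\xi_2),\quad\nabla W=(\eta_1,-\xi_1).
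$$
The Jacobians of $(\Phi,S)$ and $(\Phi,W)$ therefore have absolute values
\begin{equation}\label{eq:jac}
J^S_1=3\big|\xi_1(\xi_2-\xi_3)^2-\eta_1(\eta_2-\eta_3)^2\big|,\qquad
J^W_1=3\big|\xi_1^2(\xi_2-\xi_3)+\eta_1^2(\eta_2-\eta_3)\big|.
\end{equation}
We define $J^S_2$ and $J^S_3$ by permuting the indices.

\begin{lem}[Degenerate resonances]\label{lem:Z}\leavevmode
\begin{enumerate}
\item[(i)] Up to symmetries, every point of $Z\setminus\{0\}$ has the form
\begin{equation}\label{eq:Z}
\zeta_1=(r,-\rho),\quad\zeta_2=\tfrac12\big((p-1)r,(q+1)\rho\big),\quad\zeta_3=-\tfrac12\big((p+1)r,(q-1)\rho\big),
\end{equation}
where $r>0$, $0\le\rho\le r$, and $(p,q)$ is the positive solution of \eqref{eq:pq} at $\zeta_1$.
\item[(ii)] Near each point of $Z\setminus\{0\}$, there are two indices $j$ such that $Z$ is a smooth graph over the variable $\zeta_j$.
\item[(iii)] On $Z\setminus\{0\}$, we have $|\nabla\omega_k-\nabla\omega_l|\gtrsim\zmin^3/\zmax$ for $k\ne l$.
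\item[(iv)] The distance from a point of $\Gamma\setminus\{0\}$ to $Z$ is $O(|S|/\zmax+|\Phi|/\zmax^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $\xi_1\xi_2\xi_3=0$. Then also $\eta_1\eta_2\eta_3=0$, so each of the vectors $(\xi_j),(\eta_j)\in\R^3$ is a multiple of a permutation of $(1,0,-1)$. No two such permutations are orthogonal. Since $S=0$, one of the two vectors vanishes, which gives \eqref{eq:Z} with $\rho=0$.

Otherwise all six coordinates are nonzero, and $S=0$ forces $\xi_j\eta_j<0$ for some $j$. By symmetry, we can assume that $\zeta_1=(r,-\rho)$ with $0<\rho\le r$ and that $\zeta_2-\zeta_3=(pr,q\rho)$ with $p\ge0$, $q\in\R$. Then \eqref{eq:Z} holds and
$$
S=\tfrac12r\rho(pq-3),\qquad\Phi=\tfrac34\big((q^2-1)\rho^3-(p^2-1)r^3\big).
$$
Thus $S=\Phi=0$ is exactly \eqref{eq:pq}.

(ii) By the implicit function theorem, it is enough to show that two of the $J^S_j$ are nonzero at \eqref{eq:Z}. We have $J^S_1=3(p^2r^3+q^2\rho^3)>0$. If $\rho=0$, then $J^S_3=3r^3>0$. If $\rho>0$, then $p>1$ and \eqref{eq:pq} gives
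$$
J^S_2=\frac38(p-1)r^3\left|(p+3)^2-(p+1)\frac{(3-q)^2}{q-1}\right|.
$$
This is positive, because $(3-q)^2/(q-1)<3$ for $\sqrt3\le q\le3$.

(iii) By \eqref{eq:prange}, the numbers $1$, $(p-1)^2/4$ and $(p+1)^2/4$ differ pairwise by at least $p-1$. Hence $|\xi_k^2-\xi_l^2|\gtrsim\rho^3/r$. It remains to note that $\zmin\le|\zeta_2|\lesssim\rho$ and $\zmax\ge r$.

(iv) By homogeneity, we may work on the compact set $\{\zmax=1\}$. Near $Z$ the bound holds because $(\Phi,S)$ is a submersion, as seen in (ii). Away from $Z$, $|\Phi|+|S|$ is bounded below.
\end{proof}

\begin{lem}[Almost collinear triples]\label{lem:collinear}
Let $|\zeta_1|\ge|\zeta_2|\ge|\zeta_3|$ with $\zeta_1\neq0$, and write $\zeta_3=a\zeta_1+e$ with $e\perp\zeta_1$. Then $-1/2\le a\le0$ and
\begin{equation}\label{eq:collinear}
\frac{\zmin}{\zmax}\max_j|\ell_j|\lesssim|e|+|a\ell_1|\lesssim\frac{|W|}{\zmax}+\frac{|\Phi|}{\zmax^2}.
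\end{equation}
\end{lem}
\begin{proof}
Since $\zeta_2=-(1+a)\zeta_1-e$, the ordering gives $|a|\le|1+a|\le1$, that is, $-1/2\le a\le0$. The first inequality in \eqref{eq:collinear} follows from $\zmin/\zmax\le|a|+|e|/\zmax$ and $|\ell_j|\lesssim|\ell_1|+|e|$. The second follows from
$$
|e|=|W|/\zmax,\qquad\Phi=-3a(1+a)\omega_1+O(\zmax^2|e|),\qquad|\omega_1|\simeq|\ell_1|\zmax^2.
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pointwise}]
The substitution $r\mapsto-r$ in \eqref{eq:m} shows that $m$ is even. By \eqref{eq:h},
$$
(\tfrac12-|r|)|\zeta|\le\tfrac h2+r\ell\le3|\zeta|\qquad\text{for }|r|\le\tfrac12.
$$
Hence $m=1$ for $|\zeta|\le N/3$, and
$$
G'(3|\zeta|)\le m^2\le G'(|\zeta|)\int_{-1/2}^{1/2}(\tfrac12-|r|)^{2s}dr\lesssim G'(|\zeta|).
$$

The function $g$ is odd and equals $G(\ell)$ where $\xi\eta\ge0$. Since $0<G'\le1$, both $g$ and $M$ are Lipschitz, uniformly in $N$. At the point \eqref{eq:Z}, we have $\xi_2\eta_2\ge0$, $\xi_3\eta_3\ge0$ and
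$$
\ell_2=\frac{h_1-\ell_1}2,\qquad\ell_3=-\frac{h_1+\ell_1}2.
$$
Therefore $g_2+g_3=-g_1$ by \eqref{eq:m}. So $M=0$ on $Z$, and Lemma \ref{lem:Z}(iv) gives
\begin{equation}\label{eq:MS}
|M|\lesssim|S|/\zmax+|\Phi|/\zmax^2.
\end{equation}

Next, take an arbitrary triple, ordered as in Lemma \ref{lem:collinear}. Let $\gamma(r)=g(r\zeta_1)$ and $h_\pm=(h_1\pm\ell_1)/2$. The function $H(r)=rG'(r)$ is $1$-Lipschitz, and $r\gamma'(r)=H(rh_+)-H(rh_-)$. Thus $|\gamma'|\le|\ell_1|$, and
$$
|M|\le|\gamma(1)-\gamma(1+a)|+|\gamma(a)|+C|e|\lesssim|a\ell_1|+|e|.
$$
By \eqref{eq:collinear}, estimate \eqref{eq:MS} also holds with $W$ in place of $S$. Since $\min\{|S|,|W|\}\le|SW|^{1/2}$, we obtain \eqref{eq:pointwise}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:LW} and space-time estimates}
If $P,Q$ are real polynomials of degree at most two on $\R^2$, B\'ezout's theorem shows that the map $(P,Q)$ is at most four-to-one on the set where its Jacobian is nonzero. By the area formula,
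\begin{equation}\label{eq:bezout}
\int_{\R^2}|\det(\nabla P,\nabla Q)|\,\one_{(P,Q)\in B}\le4|B|\qquad\text{for every measurable }B\subset\R^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:LW}]
\textit{Step 1. Kernels of rank two.} Let $k(z,z')=\det(V(z),V'(z'))$, where $V,V':\Sigma\to\R^2$ are measurable, and put $d(z)=|k(z,z)|^{1/2}$. We claim that, if $\nu=\int_\Sigma d(z)\,dz$ is finite, then
\begin{equation}\label{eq:rank}
\nu^2\le6\iint_{\Sigma\times\Sigma}|k(z,z')|\,dz\,dz'.
\end{equation}
Take $z_1,z_2,z_3$ with $d(z_i)>0$. The $3\times3$ matrix with entries $k(z_i,z_j)/(d(z_i)d(z_j))$ has rank at most two, so it is not strictly diagonally dominant. As its diagonal entries are $\pm1$,
$$
1\le\sum_{i\ne j}\frac{|k(z_i,z_j)|}{d(z_i)d(z_j)}.
$$
Multiplying by $d(z_1)d(z_2)d(z_3)$ and integrating gives $\nu^3\le6\nu\iint|k|$, which proves \eqref{eq:rank}.

\textit{Step 2. Conclusion.} We can assume that the $f_j$ are bounded and compactly supported. For fixed $\zeta_2$, write $z^*=-z-\zeta_2$ and apply \eqref{eq:rank} to $\Sigma=\{z:|\Phi(z,\zeta_2,z^*)-\alpha|<K\}$ and
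$$
k(z,z')=f_1(z)^2f_3(z'^*)^2\det\big(\nabla\omega(\zeta_2)-\nabla\omega(z^*),\nabla\omega(\zeta_2)-\nabla\omega(z')\big).
$$
By \eqref{eq:identities}, the integral in the lemma equals $\frac13\int f_2(\zeta_2)\nu(\zeta_2)\,d\zeta_2$.

Now integrate \eqref{eq:rank} in $\zeta_2$, using $z$, $y=z'^*$ and $\zeta_2$ as variables. For fixed $z$ and $y$, the determinant in $k$ is the Jacobian of the quadratic map
$$
\zeta_2\mapsto\big(\Phi(z,\zeta_2,-z-\zeta_2),\ \Phi(-y-\zeta_2,\zeta_2,y)\big).
$$
The conditions $z,z'\in\Sigma$ confine the value of this map to a square of side $2K$. Hence \eqref{eq:bezout} gives
$$
\int\nu(\zeta_2)^2d\zeta_2\le96K^2\|f_1\|_{L^2}^2\|f_3\|_{L^2}^2,
$$
and the lemma follows by Cauchy--Schwarz.
\end{proof}

For $F_1,F_2,F_3\ge0$ on $\R\times\R^2$ and a weight $w\ge0$ on $\Gamma$, set
$$
\Lambda(w)=\int_{\tau_1+\tau_2+\tau_3=0}\int_\Gamma w\prod_{j=1}^3F_j(\tau_j,\zeta_j).
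$$
We denote the modulation by $\sigma=\tau-\omega(\zeta)$, so that $\sigma_1+\sigma_2+\sigma_3=-\Phi$. Until the end of Section \ref{sec:bilinear}, $F_j$ is supported in $\{|\sigma|\le L_j\}$, with $L_j\ge1$, and
$$
\Pi=\prod_{j=1}^3L_j^{1/2}\|F_j\|_{L^2},\qquad L_{\max}=\max_jL_j.
$$
In particular, only the region $|\Phi|\le3L_{\max}$ contributes to $\Lambda$. For $R\ge1$, let $\Gamma_R=\{R\le\zmax<2R\}$. On $\Gamma_R$, at least two of the $|\zeta_j|$ lie in $[R/2,2R]$.

Parts (b)--(d) of the next lemma are standard; compare \cite{KPV,GH,MP}.

\begin{lem}\label{lem:tools}
Let $\{j,k,l\}=\{1,2,3\}$ and $R\ge1$.
\begin{enumerate}
\item[(a)] $\Lambda(|SW|^{1/2})\lesssim\Pi$.
\item[(b)] Suppose that $\int w^2\one_{|\Phi-\alpha|\le K}\,d\zeta_k\le B^2K$ for all $\zeta_j$, $\alpha$ and $K>0$. Then $\Lambda(w)\lesssim BL_j^{-1/2}\Pi$. No condition on the support of $F_j$ is needed.
\item[(c)] $\|u\|_{L^4(\R^3)}\lesssim\|u\|_{X^{0,b}}$.
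\item[(d)] Suppose that $F_k$ is supported in $R/2\le|\zeta|\le2R$. Then
$$
\|F_k*F_l\|_{L^2}\lesssim R^{-\gamma}(L_kL_l)^{1/2}\|F_k\|_{L^2}\|F_l\|_{L^2},
$$
with $\gamma=1/2$ if $F_l$ is supported in $|\zeta|\le R/4$, and with $\gamma=1/4$ if it is supported in $R/4\le|\zeta|\le2R$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $f_j^\sigma(\zeta)=F_j(\sigma+\omega(\zeta),\zeta)$. By Lebesgue's differentiation theorem in $\sigma_3$ and Fatou's lemma,
$$
\Lambda(|SW|^{1/2})\le\liminf_{K\to0}\frac1{2K}\int_{\R^3}\int_\Gamma|SW|^{1/2}\one_{|\Phi+\sigma_1+\sigma_2+\sigma_3|<K}\prod_jf_j^{\sigma_j}(\zeta_j)\,d\sigma_1d\sigma_2d\sigma_3.
$$
Lemma \ref{lem:LW} bounds the right side by $C\prod_j\int\|f_j^\sigma\|_{L^2}d\sigma\lesssim\Pi$.

(b) Fix $(\tau_j,\zeta_j)$. On the support of $F_kF_l$, we have $|\Phi+\sigma_j|\le L_k+L_l$, and for each $\zeta_k$ the variable $\tau_k$ lies in an interval of length $2\min\{L_k,L_l\}$. The integral of $w^2$ over this support is therefore $O(B^2L_kL_l)$. Apply Cauchy--Schwarz in $(\tau_k,\zeta_k)$ and then in $(\tau_j,\zeta_j)$.

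(c) It suffices to show that, if $\mathcal Fu$ is supported in $\jap\zeta\simeq R$, $|\sigma|\le L$, with $L\ge1$, then
\begin{equation}\label{eq:L4}
\|u\|_{L^4(\R^3)}\lesssim R^{-1/8}L^{1/2}\|u\|_{L^2(\R^3)}.
\end{equation}
For $R\simeq1$ this follows from the Hausdorff--Young and H\"older inequalities. Otherwise, we may assume by symmetry that $|\xi|\simeq R$. The kernel of the linear group, smoothly localized to $|\xi|\simeq R$, is a product of two one-dimensional kernels. By van der Corput's lemma, it is $O((R|t|)^{-1/2}|t|^{-1/3})$. The localized group thus maps $L^{4/3}$ to $L^4$ with norm $O(R^{-1/4}|t|^{-5/12})$, and by the $TT^*$ argument it maps $L^2$ to $L^{24/5}_tL^4_{x,y}$ with norm $O(R^{-1/8})$.

Writing $u$ as a superposition of modulated free waves, we obtain \eqref{eq:L4} with the left side restricted to a unit time interval. Apply this on $[n,n+1]$ to $\phi(t-n)u$, where $\phi$ is a Schwartz function with $|\phi|\ge1$ on $[0,1]$ and $\hat\phi$ supported in $[-1,1]$. Summing over $n\in\mathbb Z$ gives \eqref{eq:L4}.

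(d) The case $\gamma=1/4$ follows from \eqref{eq:L4}. For the other case, observe that, for fixed $\zeta_j$ and any square $Q$ of side $r$,
\begin{equation}\label{eq:square}
\big|\{\zeta_k\in Q:|\Phi-\alpha|\le K,\ |\nabla\omega_k-\nabla\omega_l|\ge V\}\big|\lesssim rK/V.
\end{equation}
Indeed, at each point of this set one partial derivative of $\Phi$ has modulus at least $V/2$, and $\Phi$ has degree at most two in the corresponding variable. If $|\zeta_k|\ge R/2$ and $|\zeta_l|\le R/4$, we may take $V\simeq R^2$ and $r\simeq R$. The claim then follows from (b) by duality.
\end{proof}

Choosing $j$ with $L_j=L_{\max}$, we deduce from (d) that
\begin{equation}\label{eq:crude}
\Lambda(\one_{\Gamma_R})\lesssim R^{-1/4}L_{\max}^{-1/2}\Pi.
\end{equation}

\subsection{Proof of Lemma \ref{lem:bilinear}}\label{sec:bilinear}
As in \cite{K}, we use the Loomis--Whitney inequality where the waves are transversal, and Cauchy--Schwarz with almost orthogonality elsewhere. Since Lemma \ref{lem:LW} is global, no Whitney decomposition is required. Fix small absolute constants $0<c\ll c_1\ll1$.

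\begin{lem}[One low frequency]\label{lem:low}
Let $R\ge1$ and
$$
w=\min\big\{|\ell_1|^{1/2}R^{3/4},\ R\jap{\zeta_3}^{1/4}\big\}\,\one_{\Gamma_R}\one_{|\zeta_3|\le cR}.
$$
Then $\Lambda(w)\lesssim L_1^{-1/8}\Pi$.
\end{lem}
\begin{proof}
Let $\theta=(L_1/R^3)^{1/2}$. If $\theta\ge c$, then $w\lesssim R^{5/4}$ and \eqref{eq:crude} give
$\Lambda(w)\lesssim RL_1^{-1/2}\Pi\lesssim L_1^{-1/6}\Pi$. We therefore assume that $\theta<c$.

\medskip
\noindent\textbf{Case A.} $\min\{|\xi_1|,|\eta_1|\}\ge c_1R$. Here $S=2\xi_1\eta_1+O(cR^2)$, so $|S|\simeq R^2$. Where $|W|\ge\theta R|\ell_1|$, we have
$$
w\le|\ell_1|^{1/2}R^{3/4}\lesssim L_1^{-1/4}|SW|^{1/2},
$$
and Lemma \ref{lem:tools}(a) gives the bound $L_1^{-1/4}\Pi$.

Where $|W|<\theta R|\ell_1|$, write $\zeta_3=a\zeta_1+e$ with $e\perp\zeta_1$. Then $|a|\le2c$ and $|e|\le2\theta|\ell_1|$. Since $\zeta_2-\zeta_3=-(1+2a)\zeta_1-2e$, formula \eqref{eq:jac} gives
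$$
J_1^W=3|(1+2a)\omega_1|+O(R^2|e|)\gtrsim|\ell_1|R^2.
$$
By \eqref{eq:bezout}, the integral over this region, with $\zeta_1$ fixed, satisfies
$$
\int w^2\one_{|\Phi-\alpha|\le K}\,d\zeta_3\lesssim R^{5/2}\,\frac{K\,\theta R|\ell_1|}{|\ell_1|R^2}=L_1^{1/2}K.
$$
Lemma \ref{lem:tools}(b) again gives the bound $L_1^{-1/4}\Pi$.

\medskip
\noindent\textbf{Case B.} $\min\{|\xi_1|,|\eta_1|\}<c_1R$. By symmetry, assume that $|\eta_1|<c_1R$. Then all the $|\eta_j|$ are at most $2c_1R$, while $|\xi_1|,|\xi_2|,|\xi_2-\xi_3|\ge R/4$. Hence $J_1^S\simeq J_1^W\simeq R^3$. Put $d=1+\max_j|\eta_j|$.

\smallskip
\noindent\textbf{a)} $|\xi_3|\ge d$. The term $\xi_1\xi_2\xi_3$ dominates in $\Phi$, so $L_{\max}\gtrsim|\Phi|\gtrsim R^2\jap{\zeta_3}$. Thus $w\lesssim R^{1/2}L_{\max}^{1/4}$ and $R\lesssim L_{\max}^{1/2}$. By \eqref{eq:crude}, the contribution is at most
$$
CR^{1/4}L_{\max}^{-1/4}\Pi\lesssim L_{\max}^{-1/8}\Pi.
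$$

\noindent\textbf{b)} $|\xi_3|<d$. Restrict to $D\le d<2D$, with $D\ge1$ dyadic, so that $w\lesssim RD^{1/4}$. Let $\delta=R(L_1/D)^{1/2}$. On the region $\min\{|S|,|W|\}\le\delta$, applying \eqref{eq:bezout} to $(\Phi,S)$ and to $(\Phi,W)$ gives
$$
\int w^2\one_{|\Phi-\alpha|\le K}\,d\zeta_3\lesssim R^2D^{1/2}\,\frac{K\delta}{R^3}=L_1^{1/2}K.
$$
On the complement, we have $\max\{|S|,|W|\}\gtrsim RD$. This follows from \eqref{eq:identities} if $D\ge2$, and from $\delta\ge R$ if $D=1$. Therefore
$$
|SW|^{1/2}\gtrsim(\delta RD)^{1/2}=RD^{1/4}L_1^{1/4}\gtrsim L_1^{1/4}w.
$$
By Lemma \ref{lem:tools}(a) and (b), each $D$ contributes $O(L_1^{-1/4}\Pi)$. Since $\eta_1+\eta_2+\eta_3=0$, two of the three functions $F_j$ can be restricted to $\jap\eta\simeq D$. We may therefore sum in $D$ by Cauchy--Schwarz.
\end{proof}

\begin{lem}[No low frequency]\label{lem:high}
Let $R\ge1$, $0<\kappa\le1$ and $\Omega=\Gamma_R\cap\{\zmin\ge\kappa R\}$. Then
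$$
\Lambda(|\ell_1|\one_\Omega)\lesssim\kappa^{-2}R^{-1/4}L_{\max}^{-1/6}\Pi.
$$
\end{lem}
\begin{proof}
Write $L=L_{\max}$ and $\theta=(L/R^3)^{1/2}$. If $\theta\ge c\kappa^3$, then $|\ell_1|\lesssim R\lesssim\kappa^{-2}L^{1/3}$, and the claim follows from \eqref{eq:crude}. Assume now that $\theta<c\kappa^3$. In particular, $L\le R^3$.

\medskip
\noindent\textbf{Case A.} $|S|\ge\theta R^2$. Then $|W|\lesssim R^2\le|S|/\theta$, and \eqref{eq:collinear} gives
$$
\kappa|\ell_1|\lesssim\frac{|W|}R+\frac L{R^2}\lesssim\frac{|SW|^{1/2}}{\theta^{1/2}R}+\frac L{R^2}.
$$
By Lemma \ref{lem:tools}(a) and \eqref{eq:crude}, this region contributes at most
$$
C\kappa^{-1}\big(R^{-1/4}L^{-1/4}+R^{-9/4}L^{1/2}\big)\Pi\lesssim\kappa^{-1}R^{-1/4}L^{-1/6}\Pi.
$$

\noindent\textbf{Case B.} $|S|<\theta R^2$. Let $\Omega'$ be the part of $\Omega$ on which this holds and $|\Phi|\le3L=3\theta^2R^3$. By Lemma \ref{lem:Z}(iv), each point of $\Omega'$ lies within $O(\theta R)$ of $Z$. Since $\theta<c\kappa^3$, Lemma \ref{lem:Z}(iii) implies that
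$$
|\nabla\omega_k-\nabla\omega_l|\gtrsim\kappa^3R^2\quad\text{on }\Omega',\qquad k\ne l.
$$
Tile $\R^2$ by squares of side $\theta R$, and call a triple of squares $(Q_1,Q_2,Q_3)$ admissible if $Q_1\times Q_2\times Q_3$ meets $\Omega'$. By \eqref{eq:square}, Lemma \ref{lem:tools}(b) applies on each admissible triple with $B^2\simeq\kappa^{-3}\theta R$ and any index $j$. Choosing $j$ with $L_j=L$, we get
$$
\Lambda(|\ell_1|\one_{\Omega'})\lesssim\kappa^{-3/2}R^{-1/4}L^{-1/4}\sum_{\text{admissible}}\ \prod_{j=1}^3L_j^{1/2}\|F_j\one_{\zeta\in Q_j}\|_{L^2}.
$$

It remains to bound the sum by $C\Pi$. By Lemma \ref{lem:Z}(ii) and compactness, $Z\cap\{1/2\le\zmax\le4\}$ is a finite union of pieces, each of which is a Lipschitz graph over $\zeta_i$ for two indices $i$. Assign each admissible triple to a piece whose dilate by $R$ lies within $O(\theta R)$ of it. Among the triples assigned to one piece, and for each of its two indices $i$, the square $Q_i$ determines the other two squares up to $O(1)$ choices. We apply Cauchy--Schwarz in these two indices and bound the third factor by the full norm.
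\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bilinear}]
We have $b>\frac12$ and $-b'>\frac12-\frac1{120}$. By duality and dyadic decomposition in the modulations, it is enough to show that
\begin{equation}\label{eq:goal}
\Lambda(w_0)\lesssim L_1^{-1/120}\Pi,\qquad w_0=|\ell_1|\jap{\zeta_1}^{-1/4}\jap{\zeta_2}^{1/4}\jap{\zeta_3}^{1/4}.
\end{equation}
By Young's inequality, the region $\zmax<1$ contributes $O(L_1^{-1/2}\Pi)$. On $\Gamma_R$, two of the frequencies have size $R$. By Cauchy--Schwarz, it therefore suffices to prove \eqref{eq:goal} on $\Gamma_R$, uniformly in dyadic $R\ge1$.

If $|\zeta_3|\le cR$, then $w_0\simeq|\ell_1|\jap{\zeta_3}^{1/4}$ is dominated by the weight of Lemma \ref{lem:low}. The region $|\zeta_2|\le cR$ is symmetric.

We split the remaining region into the sets
$$
\Omega_\kappa=\Gamma_R\cap\{|\zeta_2|,|\zeta_3|>cR,\ \kappa R\le|\zeta_1|<2\kappa R\},\qquad\kappa=1,\tfrac12,\tfrac14,\dots
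$$
On $\Omega_\kappa$ we have $w_0\lesssim\kappa^{-1/4}R^{1/4}|\ell_1|$ and $\zmin\ge c\kappa R$. Lemma \ref{lem:high} then gives
\begin{equation}\label{eq:first}
\Lambda(w_0\one_{\Omega_\kappa})\lesssim\kappa^{-9/4}L_1^{-1/6}\Pi.
\end{equation}
We claim that also
\begin{equation}\label{eq:second}
\Lambda(w_0\one_{\Omega_\kappa})\lesssim\kappa^{1/4}\Pi.
\end{equation}
For $\kappa>c/2$ this follows from \eqref{eq:first}. For $\kappa\le c/2$, we may restrict by symmetry to $|\ell_2|\ge|\ell_3|$. Then $|\ell_1|\lesssim\min\{(\kappa R|\ell_2|)^{1/2},\kappa R\}$, and so
$$
w_0\lesssim\kappa^{1/4}\min\big\{|\ell_2|^{1/2}R^{3/4},\ R\jap{\zeta_1}^{1/4}\big\}.
$$
Now \eqref{eq:second} follows from Lemma \ref{lem:low} after a permutation of the indices.

The geometric mean of \eqref{eq:first} and \eqref{eq:second}, with weights $1/20$ and $19/20$, is $\kappa^{1/8}L_1^{-1/120}\Pi$. Summing in $\kappa$ proves \eqref{eq:goal}.
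\end{proof}

\subsection{Proof of Lemma \ref{lem:acl}}
Put $v=\psi u$ and $U=\psi^2u$. Then $\|Iv\|_{X^{0,b}}+\|IU\|_{X^{0,b}}\lesssim A$ and
\begin{equation}\label{eq:U}
U_t+U_{xxx}+U_{yyy}=2\psi'v-\partial(v^2).
\end{equation}
By \eqref{eq:dE}, the integral in the lemma is bounded by $C\Lambda(|M|)$, where now $F_1=F_2=F_3=|\mathcal FU|$. Since $b>1/2$, the estimates of Lemma \ref{lem:tools} can be summed over dyadic modulations, which replaces each factor $L_j^{1/2}\|F_j\|_{L^2}$ by an $X^{0,b}$ norm.

If $\zmax\le N/3$, then $M=\ell_1+\ell_2+\ell_3=0$. We thus only have to consider $\Gamma_R$ for dyadic $R\ge N/6$. For such $R$, put $\mu=(R/N)^{1/4}$. Since $s\ge-1/4$,
\begin{equation}\label{eq:mu}
m^{-1}\lesssim\mu\quad\text{for }|\zeta|\le3R,\qquad\jap\zeta^{-1/4}m^{-1}\lesssim R^{-1/4}\mu\quad\text{for }|\zeta|\ge R.
\end{equation}
We treat the two terms of \eqref{eq:pointwise} in turn.

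\medskip
\noindent\textbf{The transversal term.} By Lemma \ref{lem:tools}(a) and \eqref{eq:mu},
$$
\sum_RR^{-1}\Lambda\big(|SW|^{1/2}\one_{\Gamma_R}\big)\lesssim\sum_{R\ge N/6}R^{-1}(R/N)^{3/4}A^3\lesssim N^{-1}A^3.
$$

\noindent\textbf{The nonresonant term.} On $\Gamma_R$, we have $|\Phi|\lesssim\sum_j\min\{|\sigma_j|,R^3\}$, and by symmetry it suffices to treat $j=1$. We claim that
\begin{equation}\label{eq:highmod}
\big\|\min\{|\sigma|,R^3\}\,\one_{|\zeta|<2R}\,\mathcal FU\big\|_{L^2}\lesssim R^{5/4}\mu^2A.
\end{equation}
By \eqref{eq:U}, $i\sigma\mathcal FU=\mathcal F(2\psi'v-\partial(v^2))$. The term $2\psi'v$ contributes $O(\mu A)$.

Let $v_-$, $v_0$ and $v_+$ be the Fourier restrictions of $v$ to $|\zeta|\le R$, $R<|\zeta|\le3R$ and $|\zeta|>R$, respectively. At frequencies $|\zeta|<2R$, the function $v^2$ agrees with $v_-(v_-+2v_0)+v_+^2$. By Lemma \ref{lem:tools}(c) and \eqref{eq:mu}, the first summand contributes $O(R\mu^2A^2)$. For the second, we use
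$$
\min\{1,R^3/|\sigma|\}\lesssim R^{3/2}\jap\sigma^{-1/2}\le R^{3/2}\jap\sigma^{b'}.
$$
By Lemma \ref{lem:bilinear} and \eqref{eq:mu}, its contribution is at most
$$
CR^{7/4}\|\partial(v_+^2)\|_{X^{-1/4,b'}}\lesssim R^{7/4}\|v_+\|_{X^{-1/4,b}}^2\lesssim R^{5/4}\mu^2A^2.
$$
Since $A\le1$ and $\mu\gtrsim1$, this proves \eqref{eq:highmod}.

Let $A_R$ be the $X^{0,b}$ norm of the part of $IU$ with $R/4\le|\zeta|\le2R$, so that $\sum_RA_R^2\lesssim A^2$. On $\Gamma_R$, one of $|\zeta_2|,|\zeta_3|$ lies in $[R/2,2R]$. Hence Cauchy--Schwarz, \eqref{eq:highmod} and the two cases of Lemma \ref{lem:tools}(d) give
$$
R^{-2}\Lambda(|\Phi|\one_{\Gamma_R})\lesssim R^{-2}\cdot R^{5/4}\mu^2A\cdot\mu^2\big(R^{-1/4}A_R^2+R^{-1/2}A^2\big)
=N^{-1}A\big(A_R^2+R^{-1/4}A^2\big).
$$
The sum over $R$ is $O(N^{-1}A^3)$, which finishes the proof.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
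\textit{Step 1. Local theory.} The $X^{s,b}$ norms depend only on $|\mathcal Fu|$. For $r\ge-1/4$, we have $\jap{\zeta_1}^{r+1/4}\lesssim\jap{\zeta_2}^{r+1/4}+\jap{\zeta_3}^{r+1/4}$ on $\Gamma$, so Lemma \ref{lem:bilinear} implies
$$
\|\partial(uv)\|_{X^{r,b'}}\lesssim\|u\|_{X^{r,b}}\|v\|_{X^{-1/4,b}}+\|u\|_{X^{-1/4,b}}\|v\|_{X^{r,b}}.
$$
On an interval $J$ of length $|J|\lesssim1$, the linear group maps $H^r$ boundedly into $X^{r,b}_J$, and the Duhamel operator maps $X^{r,b'}_J$ into $X^{r,b}_J$ with norm $O(|J|^{1+b'-b})$; see \cite[Section 2]{GTV}. Since $1+b'-b>0$, the contraction principle shows that \eqref{szk} is locally well-posed in $H^r$ for every $r\ge-1/4$. The flow map is smooth, and a solution remains in $H^r$ for as long as its $H^{-1/4}$ norm stays bounded. It is therefore enough to treat $-1/4\le s<0$. By the symmetry $u\mapsto u(-t,-x,-y)$, we may also restrict to $t\ge0$.

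By Lemma \ref{lem:pointwise}, the weight $\varpi=m\jap\zeta^{1/4}$ is comparable to a nondecreasing doubling function of $|\zeta|$ and is bounded below, uniformly in $N$. Thus $\varpi_1\lesssim\varpi_2\varpi_3$ on $\Gamma$, and
$$
\|I\partial(uv)\|_{X^{0,b'}}\lesssim\|Iu\|_{X^{0,b}}\|Iv\|_{X^{0,b}}.
$$
The same contraction argument gives constants $\epsilon_0>0$ and $C_0\ge1$, independent of $N$, with the following property. If $\|Iu(t_0)\|_{L^2}\le\epsilon_0$, then the solution exists on $J=[t_0-2,t_0+2]$ and
\begin{equation}\label{eq:local}
\sup_{t\in J}\|Iu(t)\|_{L^2}+\|Iu\|_{X^{0,b}_J}\le C_0\|Iu(t_0)\|_{L^2}.
\end{equation}

\smallskip
\textit{Step 2. Iteration.} Let $\phi$ be a smooth even function which is positive on $(-1,1)$, vanishes elsewhere and is nonincreasing on $[0,1]$. Put $\psi=\phi\,(\sum_{n\in\mathbb Z}\phi(\cdot-n)^6)^{-1/6}$. On $[0,1]$, we have $\psi(t)^6+\psi(t-1)^6=1$, and $-(\psi^6)'$ is a probability density. The averages
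$$
E_n=-\int_0^1(\psi^6)'(t)\,E(u(n+t))\,dt
$$
satisfy, for $H^\infty$ solutions,
$$
E_n-E_{n-1}=\int\psi(t-n)^6\frac d{dt}E(u(t))\,dt.
$$

Let $N\ge6$ and $\|Iu_0\|_{L^2}\le\epsilon$, where $\epsilon$ is a small constant independent of $N$. We show by induction that, for integers $0\le n\le N$, the solution exists on $[0,n+1]$ and
$$
E_n\le C_0^2\epsilon^2(1+n/N),\qquad\sup_{0\le t\le n+1}\|Iu(t)\|_{L^2}\le2C_0^2\epsilon.
$$
The case $n=0$ follows from \eqref{eq:local}. If the claim holds for $n-1$, then $\|Iu(t_0)\|_{L^2}\le2C_0\epsilon$ for some $t_0\in[n-1,n]$. By \eqref{eq:local}, the solution extends to $[n-1,n+1]$, and both norms in \eqref{eq:local} are at most $2C_0^2\epsilon$. Lemma \ref{lem:acl} gives
$$
E_n-E_{n-1}\le CN^{-1}\epsilon^3\le C_0^2\epsilon^2/N.
$$
Strictly speaking, we apply the lemma to the solutions whose data at $t_0$ are frequency truncations of $u(t_0)$, and pass to the limit by Step 1. This closes the induction. In particular, $u$ exists on $[0,N]$.

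\smallskip
\textit{Step 3. Scaling.} Let $u_0\in H^s$ be real and nonzero. If $u$ solves \eqref{szk}, then so does $u^\lambda(t,x,y)=\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}x,\lambda^{-1}y)$. Since $m$ is a function of $\zeta/N$,
$$
\|I_{N/\lambda}u^\lambda(\lambda^3t)\|_{L^2}=\lambda^{-1}\|I_Nu(t)\|_{L^2}.
$$
Choose $\lambda=\|I_Nu_0\|_{L^2}/\epsilon$. From
\begin{equation}\label{eq:equiv}
\|f\|_{H^s}\lesssim\|I_Nf\|_{L^2}\lesssim N^{-s}\|f\|_{H^s},
\end{equation}
we see that $N/\lambda\ge6$ whenever $N^{1+s}\gg1+\|u_0\|_{H^s}$. For such $N$, apply Step 2 to $u^\lambda$, with $N/\lambda$ in place of $N$. We find that $u$ exists on $[0,T_N]$ and that
\begin{equation}\label{eq:TN}
\sup_{0\le t\le T_N}\|I_Nu(t)\|_{L^2}\le2C_0^2\|I_Nu_0\|_{L^2},\qquad T_N=\frac N{\lambda^4}=\frac{\epsilon^4N}{\|I_Nu_0\|_{L^2}^4}.
\end{equation}

If $s>-1/4$, then $T_N\gtrsim N^{1+4s}\|u_0\|_{H^s}^{-4}$. Given $T>0$, choose $N$ so that $N^{1+4s}$ is a large multiple of $(1+T)(1+\|u_0\|_{H^s})^4$. Then $T_N\ge T$, and \eqref{eq:equiv} and \eqref{eq:TN} give
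$$
\sup_{0\le t\le T}\|u(t)\|_{H^s}\lesssim N^{-s}\|u_0\|_{H^s}.
$$
This is the stated growth bound.

If $s=-1/4$, dominated convergence gives
$$
N^{-1/2}\|I_Nu_0\|_{L^2}^2\simeq\int_{\R^2}\frac{|\hat u_0(\zeta)|^2}{\max\{N,|\zeta|\}^{1/2}}\,d\zeta\longrightarrow0\qquad\text{as }N\to\infty.
$$
Hence $T_N\to\infty$, and the solution is global in this case as well.
\end{proof}

\end{document}
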